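\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Fully stable bounce and cyclic cosmology in weakly broken galileon theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine whether weakly broken galileon theories, whose derivative couplings are shift symmetric, allow for bouncing and cyclic universes that are stable at all times. We include the quartic beyond-Horndeski operator and an arbitrary potential. Without matter, we prove that the absence of ghosts alone forbids a bounce between two epochs of general relativity with a canonical scalar. We then show that an arbitrarily small amount of a fluid with $0<w<1$ removes the obstruction. Every time-symmetric bouncing or cyclic scale factor that obeys four simple conditions is then an exact solution of some theory of this form, with no ghosts, gradient instabilities or superluminal modes, and with exactly Einstein gravity away from the bounce. Finally, we present a polynomial single-field model with stable bouncing and cyclic solutions near a ghost-condensate point. All results are analytical.
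\end{abstract}

\noindent\textbf{Keywords:} Modified gravity, Galileon symmetry, Bounce, Cyclic cosmology

\section{Introduction}

Inflation in general relativity leaves the problem of the initial singularity open \cite{Borde}. Bouncing and cyclic cosmologies avoid the singularity at the classical level, but in a flat universe they need a phase with growing Hubble parameter, which tends to be unstable (see \cite{review} for a review).

Galileon and Horndeski theories \cite{Nicolis,Horndeski} can support such a phase. Among them, the theories with weakly broken galileon (WBG) symmetry \cite{WBG} are distinguished by a non-renormalization property. Their couplings $G_I$ depend only on the kinetic variable $X$, and the shift symmetry of the scalar is broken at most by a potential $V(\phi)$. Banerjee and Saridakis \cite{BS} numerically reconstructed WBG models for the scale factors
\begin{equation}
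a=a_b(1+Bt^2)^{1/3},\qquad a=a_c(1-q\cos\omega t),\quad 0<q<1,
\label{histories}
\end{equation}
where we have placed a bounce at $t=0$. However, those models belong to the Horndeski class, in which non-singular flat cosmologies become unstable at some time \cite{LMR,Kobayashi}. As we recall in Section \ref{general}, the ways out proposed in \cite{BS,BCS} do not change this conclusion.

The instability can be removed by beyond-Horndeski operators \cite{ZG,GLPV}. This was shown in the effective theory of perturbations in \cite{CaiEFT,CPST}, and with covariant Lagrangians in \cite{CaiPiao,Kolevatov}. Later models have general relativity as their asymptotic limit \cite{MRV18}, remain subluminal in the presence of a fluid \cite{MRV19}, or include an extra scalar within degenerate higher-order theories \cite{An1,An2}. In all these covariant models the derivative couplings depend explicitly on $\phi$, which allows one to switch them on near the bounce and places them outside the WBG class. Santoni, Trincherini and Trombetta \cite{STT} found that the WBG class does contain a shift-symmetric beyond-Horndeski coupling $F_4(X)$, and pointed out its relevance for non-singular cosmology. To our knowledge, it has remained open whether functions of $X$ alone, together with a potential, suffice for a fully stable bounce.

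In this work we answer this question. We call a solution \emph{healthy} if it has no ghosts, gradient instabilities or superluminal modes at any time. We obtain three results.
\begin{itemize}
\item[I.] Without matter, no ghost-free WBG solution leads from a contracting epoch of general relativity with a canonical scalar to an expanding one. In contrast to the theorems of \cite{LMR,Kobayashi}, this obstruction does not involve gradient terms or asymptotic behavior, and $F_4$ does not remove it.
\item[II.] With an arbitrarily small amount of a fluid with $0<w<1$, such as radiation, healthy solutions of this kind do exist. One can prescribe the scale factor within a broad class, which contains the bounce (\ref{histories}) for all $B$ and the cycles (\ref{histories}) for $q>1/2$.
\item[III.] If canonical epochs are not required, matter is unnecessary. One fixed set of polynomial couplings gives healthy realizations of the bounce (\ref{histories}), of the cycles with $q\le1/2$, and of a bounce with exact shift symmetry.
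\end{itemize}

The paper is organized as follows. In Section \ref{theory} we present the theory and its cosmological equations. In Section \ref{background} we prove result I and set up the reconstruction of the potential and of the galileon functions. In Section \ref{perturbations} we study the perturbations and prove results III and II. Section \ref{conclusions} contains the conclusions.

\section{Weakly broken galileon cosmology beyond Horndeski}
\label{theory}

WBG theories contain two scales, related by $\Lambda_2^4=M_{pl}\Lambda_3^3$. Let us measure $\phi$ in units of $M_{pl}$, lengths in units of $M_{pl}/\Lambda_2^2$ and energy densities in units of $\Lambda_2^4$. Up to an overall constant, the Lagrangian is then \cite{WBG,STT}
\begin{align}
\mathcal L={}&\tfrac12R+\tfrac12X-V(\phi)+G_2+G_3[\Phi]+G_4R+2G_{4X}\big([\Phi]^2-[\Phi^2]\big)\nonumber\\
&+G_5G_{\mu\nu}\Phi^{\mu\nu}-\tfrac13G_{5X}\big([\Phi]^3-3[\Phi][\Phi^2]+2[\Phi^3]\big)\nonumber\\
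&-F_4\Big\{X\big([\Phi]^2-[\Phi^2]\big)+2\phi^\mu\Phi_{\mu\nu}\phi^\nu[\Phi]-2\phi^\mu\Phi_{\mu\nu}\Phi^{\nu\rho}\phi_\rho\Big\}+\mathcal L_m .
\label{action}
\end{align}
Here $\phi_\mu=\nabla_\mu\phi$, $\Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, $X=-\phi^\mu\phi_\mu$, and square brackets denote traces. The functions $G_I$ and $F_4$ depend only on $X$ and are smooth, also at $X=0$. We normalize $G_2=O(X^2)$ and $G_4(0)=0$. For $F_4=0$ one recovers the theory used in \cite{BS}. The terms $G_3$ and $G_5$ are kept only for the generality of result I, and they vanish in all our constructions.

Matter is a minimally coupled perfect fluid with $p_m=w\rho_m$. We write
\begin{equation}
n\equiv\rho_m+p_m\propto a^{-3(1+w)} .
\end{equation}

We consider the flat Friedmann-Robertson-Walker metric $ds^2=-N^2dt^2+a^2d\vec x^{\,2}$, and we set $v=\dot\phi/N$ and $H=\dot a/(Na)$, so that $X=v^2$. After integrations by parts, the scalar-gravity part of (\ref{action}) gives the Lagrangian $Na^3[\ell(v,H)-V]$, with
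\begin{equation}
\ell=P+3QH-3\cG H^2+2v^3G_{5X}H^3 .
\label{ell}
\end{equation}
Denoting $d/dv$ by a prime, we have introduced $P=X/2+G_2$ and $Q'=-2XG_{3X}$ with $Q(0)=0$, as well as
\begin{equation}
\cF=1+2G_4,\qquad \cD=\cF-v\cF',\qquad \cG=\cD+2X^2F_4 .
\label{FDG}
\end{equation}
The equations take a simple form in terms of the two momenta
\begin{equation}
J=\frac{\partial\ell}{\partial v},\qquad
u=-\frac16\frac{\partial \ell}{\partial H}=\cG H-\frac Q2-v^3G_{5X}H^2 .
\label{Ju}
\end{equation}
Varying with respect to $N$ and $a$, and then setting $N=1$, we find
\begin{align}
&\ell-vJ+6Hu=V+\rho_m,\label{fr1}\\
&\dot u=-\tfrac12(S+n),\qquad S\equiv vJ .\label{fr2}
\end{align}
For $v\neq0$ these imply the scalar equation $d(a^3J)/dt=-a^3\,dV/d\phi$. In general relativity with a canonical scalar one has $u=H$ and $J=v$, so $u$ is a generalized Hubble parameter.

Lastly, we define
\begin{equation}
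\cG_T=\frac{\partial u}{\partial H},\qquad
\cK=\left(\frac{\partial J}{\partial v}\right)_{u}=\ell_{vv}+\frac{6u_v^2}{\cG_T},
\label{K}
\end{equation}
where subscripts $v$ and $H$ denote partial derivatives in the variables $(v,H)$. We say that a solution is \emph{ghost-free} if $\cG_T>0$ and $\cK>0$ at all times. For $v\ne0$ these are the usual tensor and scalar no-ghost conditions, as we verify in (\ref{GS}). At $v=0$, $\cK$ is the coefficient of $\delta\dot\phi^2/2$.

\section{Bouncing and cyclic backgrounds}
\label{background}

\subsection{Conditions for a single-field bounce}
\label{nogo}

Let us first set $\rho_m=0$. Since $u$ is at most quadratic in $H$, for given $(v,u)$ there is at most one value of $H$ with $\cG_T>0$. The points where it exists form an open subset $\Omega$ of the $(v,u)$ plane, on which $J(v,u)$ is smooth and single-valued. Every ghost-free solution traces a curve in $\Omega$, along which
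\begin{equation}
\dot u=-\tfrac12\,vJ(v,u),\qquad (\partial J/\partial v)_u>0 .
\label{plane}
\end{equation}
The potential does not appear here. Moreover, (\ref{ell}) gives $u=H$ and $J=0$ at $v=0$.

We call a state $(v,u)$ \emph{canonical} if the segment that joins it to $(0,u)$ lies in $\Omega$ and has $\cK>0$. Canonical states form an open set. It contains all ghost-free states with $v=0$, a neighborhood of $v=H=0$, and all states with $X\le X_c$ if the galileon functions vanish for $X\le X_c$. At a canonical state $vJ>0$, unless $v=0$.

\medskip\noindent\textbf{Result I.} \emph{Consider a ghost-free solution without matter, for arbitrary $G_I$, $F_4$ and $V$. If the state at time $t_i$ is canonical, then}
\begin{equation}
u(t)\le u(t_i)\qquad\text{\emph{for all }}t>t_i,
\label{order}
\end{equation}
\emph{with equality only if $v\equiv0$ on $[t_i,t]$.}
\medskip

Note that $u$ need not be monotonic, since $J$ may change sign. The proof rests on the following return property. If $v>0$ on $[t',t'']$, then
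\begin{equation}
u(t')=u(t'')=\max_{[t',t'']}u\quad\Longrightarrow\quad v(t'')\le v(t').
\label{return}
\end{equation}
To prove it, fix a compact time interval with $v>0$. Call a subinterval $[t',t'']$ bad if it satisfies the hypothesis of (\ref{return}) but has $v(t'')>v(t')$. On a bad interval $\dot u(t')\le0\le\dot u(t'')$, and hence $J(t')\ge0\ge J(t'')$. By compactness there is $\Delta>0$ such that all points within distance $\Delta$ of the curve lie in $\Omega$ and have $\cK>0$. The two endpoints have the same $u$, so $0<v(t'')-v(t')<\Delta$ would give $J(t'')>J(t')$. Therefore every bad interval obeys $v(t'')-v(t')\ge\Delta$. The bad pairs $(t',t'')$ thus form a compact set, and if it is not empty we can choose a shortest bad interval.

If $u$ attains its maximum at an interior point of this interval, that point divides it into two parts, of which at least one is bad. Otherwise, consider the connected component of $\{u<u(t')-\epsilon\}$ that contains the midpoint. Its endpoints tend to $t'$ and $t''$ as $\epsilon\to0^+$, so its closure is bad for small $\epsilon$. In both cases we have found a shorter bad interval. This contradiction proves (\ref{return}).

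Suppose now that the state at $t'$ is canonical and $v(t')>0$, so that $u$ initially decreases. Assume that $u$ returns to the value $u(t')$, for the first time at $t''$, while $v$ stays positive. By (\ref{return}) the state at $t''$ lies on the segment between $(0,u(t'))$ and $(v(t'),u(t'))$. There $J>0$, and thus $\dot u(t'')<0$, which is impossible at a first return. The case $v<0$ follows from $\phi\to-\phi$. Hence $u$ stays below $u(t')$ as long as $v\ne0$.

It remains to allow for zeros of $v$. Consider a maximal interval of times $t>t_i$ on which $v\neq0$. Its left endpoint $t_l$ is either $t_i$ or a zero of $v$. The states at and just after $t_l$ are therefore canonical, and by the previous paragraph $u<u(t_l)$ on the whole interval. If (\ref{order}) fails, let $T$ be the infimum of the times at which it does. Then $u(T)=u(t_i)$ and $u\le u(t_i)$ on $[t_i,T]$, so $T$ lies in none of these intervals. Thus the state at $T$ is canonical and $\dot u\le0$ near $T$, which contradicts the definition of $T$. Finally, if $v\not\equiv0$ on $[t_i,t]$, we obtain strict inequality by applying (\ref{order}) from a time just after some $t_l<t$. This completes the proof.

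Three consequences follow for ghost-free solutions without matter.
\begin{itemize}
\item The Hubble parameter cannot be larger at a later instant with $\dot\phi=0$ than at an earlier one. The same holds for instants with $X\le X_c$, if the galileon functions vanish in that range. Hence no bounce connects two such epochs.
\item No solution with $\dot\phi\not\equiv0$ has $(\dot\phi,H)\to(0,0)$ at both $t\to\pm\infty$. Indeed, $u$ would be non-increasing on both tails, and for early $t_i$ and late $t$ we would get $0\le u(t)<u(t_i)\le0$. In particular, the bounce (\ref{histories}) cannot have $X\to0$ on both sides.
\item A periodic solution with $\dot\phi\not\equiv0$ never passes through a canonical state.
\end{itemize}

The closest earlier statements that we know are Vikman's obstruction to phantom crossing in k-essence \cite{Vikman}, and Rubakov's obstruction for dilatation-invariant scalars in flat space \cite{Rubakov}. The latter can be evaded with extra fields \cite{Rubakov} or with $\phi$-dependent couplings \cite{EJK}. Result I includes dynamical gravity, all the operators in (\ref{action}) and an arbitrary potential.

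\subsection{Reconstructing $V(\phi)$}
\label{polynomial}

One way to comply with result I is to stay away from canonical states. Let us choose $G_3=G_5=0$ and
\begin{equation}
G_2=-\frac56X^2+\frac7{18}X^3,\qquad G_4=-5X^2(1-X)^2,\qquad F_4=-5(X-1)(7X-3).
\label{model}
\end{equation}
From (\ref{FDG})--(\ref{K}) we obtain
\begin{gather}
\cG=1,\qquad \cF=1-10X^2(1-X)^2,\qquad \cD=1+30XS,\nonumber\\
S=\tfrac13X(X-1)(7X-3),\qquad v^2\cK=\tfrac13X(35X^2-30X+3).
\label{modelf}
\end{gather}
The background equations are thus those of Einstein gravity with a $P(X)$ scalar, which has a ghost-condensate point at $X=1$. Such backgrounds were used for bounces and cycles in \cite{CLNS}. The idea of stabilizing a k-essence background with an operator that does not affect it is that of \cite{CaiPiao}, where the coefficient of the operator depends on $\phi$.

On $0.9\le X\le1.1$ the function $S$ increases from $-0.099$ to more than $0.17$, and
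\begin{equation}
v^2\cK>1.3,\qquad 0.87<\cF\le1 .
\label{range}
\end{equation}
Hence any history with $|2\dot H|\le0.09$ is an exact solution without matter, with the potential given parametrically by
\begin{equation}
S(X(t))=-2\dot H,\qquad \phi=\int\!\sqrt X\,dt,\qquad V=3H^2+2\dot H+P(X).
\label{Vrec}
\end{equation}
We denote by $\sigma$ the value of $2\dot H$ at the bounce, and we take
\begin{equation}
0.07\le\sigma\le0.09 .
\label{sigma}
\end{equation}
Since the unit of time is $M_{pl}/\Lambda_2^2$, this only fixes $\Lambda_2$ in terms of the physical time scale of the bounce. We consider three solutions.

\paragraph{Bounce.} For the first scale factor in (\ref{histories}) we have $\sigma=4B/3$. With $s=(1+Bt^2)^{-1}\in(0,1]$ we find
\begin{equation}
S=\sigma s(1-2s),\qquad H^2=\tfrac13\sigma s(1-s),\qquad H\dot S=\sigma^2s^2(1-s)(4s-1),
\label{bgb}
\end{equation}
so that $|S|\le\sigma$.

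\paragraph{Cyclic evolution.} For the second scale factor we take $q\le1/2$, and we set $\chi=\cos\omega t$, $b=1-q\chi$ and $\bar\sigma=2q\omega^2=(1-q)\sigma$. Then
\begin{equation}
S=\bar\sigma\frac{q-\chi}{b^2},\qquad H^2=\frac{\bar\sigma q(1-\chi^2)}{2b^2},\qquad
H\dot S=\frac{\bar\sigma^2(1-\chi^2)(1+q\chi-2q^2)}{2b^4}.
\label{bgc}
\end{equation}
For $q\le1/2$ the function $S$ is monotonic in $\chi$, and again $|S|\le\sigma$. The potential is periodic.

\paragraph{Bounce with exact shift symmetry.} Define $X_b\in(0.9,1)$ by $S(X_b)=-\sigma$, and take the constant potential $V=P(X_b)+\sigma$. The quantity $a^3P'$ is conserved, so $X$ rises from $X_b$ to $1$ as $a$ grows from $a_b$ to infinity. Moreover,
\begin{equation}
3H^2=\sigma-|S|+P(X_b)-P(X),\qquad \dot H=\frac{|S|}2,\qquad \dot S=-3HS\Big(1+\frac{S}{v^2\cK}\Big),
\label{bgs}
\end{equation}
where $0\le P(X_b)-P(X)<\sigma/10$ because $P_X=S/(2X)$. This solution bounces from contracting to expanding de Sitter space, and it involves no reconstructed function.

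\subsection{Reconstructing the galileon functions}
\label{inverse}

The other way to comply with result I is to include matter, since for $n>0$ the signs of $\dot u$ and $J$ are no longer tied. Galileon bounces with external matter were studied in \cite{Gbounce}. We use the inverse method of \cite{LMR,Kobayashi,IS}, with $v$ instead of $\phi$ as the clock, as in the reconstruction of $G_3(X)$ in \cite{BS}.

We set $G_3=G_5=0$ and prescribe an even $a(t)$ and the matter density. On a part of the contracting branch we choose functions $\cG(t)$, $\cF(t)$ and $v(t)>0$, with $\dot v>0$. Then $u=\cG H$, and (\ref{fr2}) fixes $S=-2\dot u-n$. Since $v(t)$ is invertible, $\cG$ and $\cF$ become functions of $v$, and we define
\begin{equation}
P'=\frac Sv+3\cG'H^2,\qquad G_2=P-\frac X2,\qquad G_4=\frac{\cF-1}2,\qquad F_4=\frac{\cG-\cD}{2X^2}.
\label{Grec}
\end{equation}
Equation (\ref{fr1}) then determines $V(\phi)$, and all background equations hold. By time reversal, the same functions of $X$ also produce the expanding branch.

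It is convenient to specify $v$ and $\cG$ through
\begin{equation}
x=\frac v{\dot v}>0,\qquad m=\frac{\dot\cG}{\cG},
\end{equation}
so that $v\cG'/\cG=mx$. Along the solution $\dot J=\cK\dot v+(\partial J/\partial u)_v\,\dot u$, with $J=S/v$ and $(\partial J/\partial u)_v=-6mxH/v$. This gives
\begin{equation}
v^2\cK=-S+x\dot S-3mx^2H(S+n),\qquad \cD=\cF-x\dot\cF .
\label{Kx}
\end{equation}
In Section \ref{matter} we use the freedom in $\cG$, $\cF$ and $x$ to make the solution healthy.

\section{Cosmological perturbations and stability}
\label{perturbations}

\subsection{Scalar and tensor perturbations}
\label{general}

We work in the unitary gauge $\delta\phi=0$, with lapse $1+\alpha$, shift divergence $\beta=\partial_iN^i$ and spatial metric $a^2e^{2\zeta}(e^\gamma)_{ij}$. The fluid is described by a field $\psi$ with Lagrangian $p(Y)\propto Y^{(1+w)/2w}$, where $Y=-(\partial\psi)^2$ and $n=2Yp_Y$. The quadratic Lagrangian of beyond-Horndeski theory with such a field is given in Eqs.~(10)--(12) of \cite{MRV20}. For $G_5=0$ it reads, in our notation,
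\begin{align}
\frac{\mathcal L^{(2)}}{a^3}={}&\frac{\cG_T}8\dot\gamma_{ij}^2-\frac{\cF}{8a^2}(\nabla\gamma_{ij})^2
-3\cG_T\dot\zeta^2+\frac{\cF}{a^2}(\nabla\zeta)^2+\Sigma\alpha^2-\frac{2\cD}{a^2}\alpha\nabla^2\zeta
+2\Theta\alpha(3\dot\zeta-\beta)\nonumber\\
&+2\cG_T\dot\zeta\beta+p_Y\Big[\frac{(\delta\dot\psi-\dot\psi\alpha)^2}{w}-\frac{(\nabla\delta\psi)^2}{a^2}+2\dot\psi\,\delta\psi\,(\beta-3\dot\zeta)\Big],
\label{L2}
\end{align}
with
\begin{equation}
\Theta=vu_v+Hu_H,\qquad \Sigma=\tfrac12\big(v^2\ell_{vv}+2vH\ell_{vH}+H^2\ell_{HH}\big).
\end{equation}
A non-zero $G_5$ modifies only the coefficients $\cF$ and $\cD$ of the gradient terms.

Eliminating $\alpha$ and $\beta$ gives the kinetic and gradient matrices of $(\zeta,\delta\psi)$, Eqs.~(15)--(16) of \cite{MRV20}. The kinetic matrix is positive definite if and only if
\begin{equation}
\cG_S\equiv3\cG_T+\frac{\Sigma\cG_T^2}{\Theta^2}=\frac{\cG_T^2\,v^2\cK}{2\Theta^2}>0,
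\label{GS}
\end{equation}
where we used $\ell_{vH}=-6u_v$ and $\ell_{HH}=-6\cG_T$. This confirms the no-ghost conditions of Section \ref{theory}.

From now on $G_3=G_5=0$, so that $\cG_T=\cG$. The tensor speed is given by $c_T^2=\cF/\cG$. The scalar gradient matrix is positive definite if and only if
\begin{equation}
\cN\equiv\Theta^2\big(\dot\xi+H\xi-\cF\big)-\tfrac12n\cD^2>0,\qquad \xi\equiv\frac{\cG\cD}{\Theta},
\label{N}
\end{equation}
and the two scalar speeds satisfy
\begin{equation}
(c_s^2-w)\big(\cG^2v^2\cK\,c_s^2-2\cN\big)-n(\cG-\cD)^2c_s^2=0 .
\label{speeds}
\end{equation}
For $\cN>0$ the left side is positive at $c_s^2=0$, and it is non-positive at $c_s^2=w$. At $c_s^2=1$ it equals $(1-w)\cG^2\cM$, where
\begin{equation}
\cM\equiv v^2\cK-\frac{2\cN}{\cG^2}-\frac{n}{1-w}\Big(1-\frac{\cD}{\cG}\Big)^2 .
\label{M}
\end{equation}
Hence, for $0<w<1$, a solution is healthy if at all times
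\begin{equation}
0<\cF\le\cG,\qquad \cN>0,\qquad \cM\ge0 .
\label{healthy}
\end{equation}
Indeed, these conditions imply $\cK>0$, and they place both roots of (\ref{speeds}) in $(0,1]$. Without matter they apply with $n=0$, and $c_s^2=2\cN/(\cG^2v^2\cK)$.

Our solutions have $\Theta=0$ when $H=0$. The quantities $\cN$ and $\cM$ are regular there, and so are the perturbations \cite{Ijjas,MRV18}. To see the latter, perform the Legendre transformation of (\ref{L2}) in $\dot\zeta$ and $\delta\dot\psi$. The part of the Hamiltonian that is quadratic in the auxiliary fields is $-a^3(v^2\cK\alpha^2/2+\cG\beta^2/3)$. Therefore $\alpha$ and $\beta$ can be eliminated without dividing by $\Theta$, and Hamilton's equations have smooth coefficients.

Let us also recall why $F_4$ is needed \cite{LMR,Kobayashi,MRV18}. Suppose that $F_4=0$ and that $\int a\cF\,dt$ diverges in both time directions, as it does for $G_4=X^2$ in \cite{BS} and for any periodic solution with $\cF>0$. Condition (\ref{N}) requires $d(a\xi)/dt>a\cF$, while $|\xi|=\cG^2/|\Theta|$ diverges at the zeros of $\Theta$. Thus $a\xi$ must increase from $-\infty$ to $+\infty$ on every maximal interval with $\Theta\ne0$, although it cannot vanish. Neither zeros of $\Theta$ nor cyclic repetition avoid this contradiction.

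\subsection{Stability of the polynomial model}

\noindent\textbf{Result III.} \emph{In the model (\ref{model}), the three solutions of Section \ref{polynomial} are healthy for every $\sigma$ in the range (\ref{sigma}).}
\medskip

Because of (\ref{range}), it is enough to show that $0<2\cN<1.3$. Here $\Theta=H$, so (\ref{N}) gives $\cN=H^2(\cD-\cF)-\cD\dot H+H\dot\cD$. Inserting (\ref{modelf}) we obtain
\begin{equation}
2\cN=S+30\big(A_1S^2+2A_2H^2S+2A_3H\dot S\big),
\end{equation}
with
\begin{equation}
A_1=X,\qquad A_2=\frac{4X(2X-1)}{7X-3},\qquad A_3=X+\frac{S}{S_X}.
\end{equation}
These three functions increase on $[0.9,1.1]$ and equal $1$ at $X=1$. Their endpoint values show that $3/4\le A_i\le1$ when $S\le0$, and $1\le A_i\le6/5$ when $S\ge0$. We also note that $2.1\le30\sigma\le2.7$.

\paragraph{Bounce.} Using (\ref{bgb}) we find $2\cN=\sigma s\,(1-2s+30\sigma sE)$, where
\begin{equation}
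E=A_1(1-2s)^2+\tfrac23A_2(1-s)(1-2s)+2A_3(1-s)(4s-1).
\end{equation}
For $s\le1/4$ we have $sE\ge-\frac{12}5s(1-4s)\ge-\frac3{20}$, and hence $1-2s+30\sigma sE\ge0.5-0.405>0$. For $1/4<s\le1/2$ we have $E>0$. For $s>1/2$, the sum of the last two terms of $E$ is at least $\frac32(1-s)$, so that
\[
E\ge\tfrac34\big[(2s-1)^2+2(1-s)\big]\ge\tfrac9{16}.
\]
Then $30\sigma E>1$ and $1-2s+30\sigma sE>1-s\ge0$. Finally, for all $s$ we have $E\le\frac65(1+\frac23+\frac98)=3.35$, which gives $2\cN<0.91$.

\paragraph{Cyclic evolution.} Using (\ref{bgc}) we find $2\cN=\bar\sigma\,(q-\chi+30\bar\sigma E)/b^2$, where now
\begin{equation}
b^2E=A_1(\chi-q)^2+(1-\chi^2)\big[A_3(1-q^2)+(A_3-A_2)\,q(\chi-q)\big].
\end{equation}
We have $|A_3-A_2|\le1/4$, and $q|\chi-q|\le1-q^2$ for $q\le1/2$. The identity $(\chi-q)^2+(1-\chi^2)(1-q^2)=b^2$ then gives $1/2\le E\le3/2$. Hence $30\bar\sigma E\ge1.05(1-q)>\chi-q$, so that $\cN>0$. Since $b\ge1-q$, we also get $2\cN\le\sigma+45\sigma^2<0.46$.

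\paragraph{Bounce with exact shift symmetry.} Using (\ref{bgs}) we find $2\cN=|S|(30E-1)$, where
\begin{equation}
E=A_1|S|+2H^2\Big[3A_3\Big(1-\frac{|S|}{v^2\cK}\Big)-A_2\Big].
\end{equation}
The square bracket lies between $1$ and $3$. With the first equation in (\ref{bgs}) this gives $2\sigma/3\le E\le2.2\sigma$. Thus $30E\ge1.4$ and $0<2\cN<0.54$, which completes the proof.

For the cyclic solutions $c_s^2$ is bounded away from zero, by periodicity. For the two single bounces it tends to zero as $|t|\to\infty$, as is usual when a ghost condensate is approached.

\subsection{Stable bounce and cycles between Einstein epochs}
\label{matter}

We now come to the main construction. Let $a(t)>0$ be smooth and even. We denote its contracting branch by $(t_-,0)$, and we consider two cases. For a single bounce, $t_-=-\infty$ and $\dot H\to0$ as $t\to-\infty$. For a cyclic universe, $t_-$ is the turnaround and $a$ has period $2|t_-|$. We fix $0<w<1$ and assume that:
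\begin{itemize}
\item[(a)] $H<0$ on $(t_-,0)$;
\item[(b)] $\dot H$ has exactly one zero $t_*$ in $(t_-,0]$, and $t_*<0$, $\ddot H(t_*)>0$;
\item[(c)] somewhere on $(t_-,0)$ the function $-\dot H$ exceeds its limit at $t_-$;
\item[(d)] $a^{-3(1+w)}/|\dot H|$ stays bounded as $t\to t_-$.
\end{itemize}
Relations (\ref{bgb}) and (\ref{bgc}), with $S$ read as $-2\dot H$, show that these conditions hold for the bounce (\ref{histories}) with any $B$, and for the cycles (\ref{histories}) with $q>1/2$ and any $\omega$.

\medskip\noindent\textbf{Result II.} \emph{Under assumptions (a)--(d), for every sufficiently small matter density $\rho_b>0$ at the bounce there are smooth functions $G_2$, $G_4$, $F_4$ and $V$ for which $a(t)$ is an exact healthy solution. The galileon functions vanish identically for $X\le X_c$, for some $X_c>0$. The solution has $X\le X_c$ on $(t_-,t_c]$, for some $t_c\in(t_-,0)$, and on the mirror and periodic images of this interval.}
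\medskip

We prove this in five steps. The small parameters are chosen in the order $\rho_b$, $\epsilon$, $\theta$, $\tau$, $\delta$, $\eta$, each one after the preceding ones have been fixed.

\subsubsection*{Step 1. The Einstein epoch and the choice of $\cG$}

Let $S_0=-2\dot H-n$. By (c) and Sard's theorem, $-\dot H$ has a regular value between its limit at $t_-$ and its maximum. Let $t_c<t_*$ be the first time at which this value is reached. Then $\ddot H<0$ on a short interval $[t_c,t_1]$, with $t_1<t_*$. For small $\rho_b$, using (d), we have
\begin{equation}
0<S_0(t)\le S_0(t_c)\equiv X_c\quad(t\le t_c),\qquad \dot S_0>0\quad(t_c\le t\le t_1).
\end{equation}
For $t\le t_c$ we take general relativity with a canonical scalar and $v=\sqrt{S_0}$, which is healthy.

For later times we fix $t_2\in(t_*,0)$ and a smooth function $m_0$ that is positive on $(t_1,t_2)$ and zero elsewhere. We set $m=\epsilon m_0$ and $\cG(t_c)=1$, and we abbreviate
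\begin{equation}
g=\cG^{-2},\qquad d=1-g=O(\epsilon),\qquad Z=S+nd .
\end{equation}
For small $\rho_b$ and $\epsilon$, both $S$ and $S+\frac34nd$ are $C^1$-close to $-2\dot H$ on $[t_c,0]$. By (b), the function $S+\frac34nd$ then has a single zero $t_s$, which is close to $t_*$. Marking values at $t_s$ by a subscript $s$, we have $d_s>0$ and
\begin{equation}
Z>0\ \text{ on }[t_c,t_s],\qquad Z_s=\tfrac14n_sd_s,\qquad
-S\ge\tfrac34n_sd_s+c\,(t-t_s)\ \text{ on }[t_s,0],
\label{Sbound}
\end{equation}
with $c>0$ independent of $\rho_b$ and $\epsilon$. The last bound holds because $-\dot S$ has a fixed positive lower bound near $t_*$, and $-S$ has one afterwards.

\subsubsection*{Step 2. Changing the sign of $J$}

Until slightly after $t_s$ we take $\cF=1/\cG$, which is the relation produced by a disformal transformation of the Einstein-Hilbert term \cite{ZG,GLPV}. Then $\Theta=(1+mx)u$, $\cD=(1+mx)/\cG$ and $\xi=1/u$. From (\ref{Kx}), (\ref{N}) and (\ref{M}) we obtain, for any function $x(t)$,
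\begin{equation}
\cN=\tfrac12(1+mx)^2Z,\qquad \cM=M_0+M_1x+M_2x^2,
\label{quadratic}
\end{equation}
where
\begin{align}
M_0&=-S-gZ-\frac{nd^2}{1-w},\qquad M_1=\dot S-2mg\Big(Z-\frac{nd}{1-w}\Big),\nonumber\\
M_2&=m\Big[3|H|(S+n)-mgZ-\frac{mng^2}{1-w}\Big].
\end{align}
This is where matter is essential: the term $nd$ in $Z$ keeps $\cN$ positive after $S=vJ$ has become negative.

On $[t_1,t_s]$ we have $S+n=Z+ng>ng$. Therefore $M_2>0$ on $(t_1,t_s]$ for small $\epsilon$. Furthermore,
\[
M_0(t_s)\ge n_sd_s\Big(\frac12-\frac{d_s}{1-w}\Big)>0 .
\]
We choose $\theta>0$ such that
\begin{equation}
m>0,\quad M_0>0,\quad M_2>0,\quad 0<Z<\tfrac27n_sd_s\qquad\text{for }|t-t_s|\le2\theta .
\label{window}
\end{equation}

We also need $M_1(t_s)>0$. For this we add to $m$ the term $\tau W((t-t_s)/\tau)$, where $\tau<\theta$ and $W$ is smooth, odd and supported in $[-1,1]$. Since $W$ has zero integral, nothing changes for $|t-t_s|\ge\tau$. Inside this interval $m$, $\cG$ and $S$ change by $O(\tau)$, whereas $\dot S(t_s)$ increases by $2|u|W'(0)+O(\tau)$. Taking $W'(0)$ large and then $\tau$ small, we obtain $M_1(t_s)>0$ and preserve (\ref{window}). The constants $n_s$ and $d_s$ keep their original values.

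There is now a neighborhood $U\subset(t_s-\theta,t_s+\theta)$ of $t_s$ in which $M_0$, $M_1$ and $M_2$ are all positive. In $U$, conditions (\ref{healthy}) hold for \emph{every} positive $x(t)$.

\subsubsection*{Step 3. The phase with $S<0$}

Let $t_3=t_s+\theta$. By (\ref{window}) we can choose a smooth function $r(t)$ on $[t_3,0]$, with $0<r<n_sd_s/7$ and with $r=Z/2$ near $t_3$. For $t\ge t_3$ we define
\begin{equation}
\cF=\frac Hy,\qquad \dot y=-\tfrac12ng-r,\qquad y(t_3)=u(t_3)<0 .
\end{equation}
Near $t_3$ this gives $y=u$, so $\cF$ joins $1/\cG$ smoothly. The quantity $h=1-\cF/\cG=1-gu/y$ satisfies $h(t_3)=d(t_3)>0$ and
\[
\frac{d}{dt}\big(|y|h\big)=r+2mg|u|+\tfrac12g|S|>0 .
\]
Hence $0<\cF<\cG$ on $[t_3,0)$.

We will take $x$ to be a small constant in this phase. In the limit $x\to0$ we have $\cD=\cF$, $\Theta=u$ and $\xi=1/y$, and thus
\begin{equation}
\cN\to\cG^2\cF^2r,\qquad \cM\to|S|-2\cF^2r-\frac{nh^2}{1-w}.
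\label{limit}
\end{equation}
The first limit is positive for $t<0$. For the second, note that $|y|\ge|u(t_3)|$ is bounded away from zero. Therefore $h\le d_s+C(t-t_s)$, with $C$ independent of $\rho_b$ and $\epsilon$. Comparing with (\ref{Sbound}), we get
\begin{equation}
\frac{nh^2}{1-w}\le\frac{2n}{1-w}\big[d_s^2+C^2(t-t_s)^2\big]\le\frac{|S|}2\qquad\text{on }[t_3,0].
\label{half}
\end{equation}
Here the term with $C^2$ is controlled by taking $\rho_b$ small, and the term with $d_s^2$ by taking $\epsilon$ small. In addition, for $\cG^2<21/16$ we have $2\cF^2r<\frac38n_sd_s\le|S|/2$. Thus the second limit in (\ref{limit}) is positive too.

\subsubsection*{Step 4. The choice of $x(t)$}

On $[t_c,t_1]$ we have $\cM=x\dot S_0-2S_0$. We start from the canonical value $x=2S_0/\dot S_0$ near $t_c$. Keeping $x\ge2S_0/\dot S_0$, we raise $x$ smoothly to a constant $x_0$ before $t_1$, and we retain this value until we enter $U$. For large $x_0$ we have $\cM>0$ on this stretch. Indeed, near $t_1$ we have $M_1>0$ and $M_2\ge0$, and on the remaining compact part $M_2$ has a positive minimum.

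Inside $U$ we lower $x$ smoothly to a constant $\eta$, which we keep up to $t=-\delta$. For small $\eta$, conditions (\ref{healthy}) hold from $U$ to $t_3$ by (\ref{window}). They also hold on $[t_3,-\delta]$, where the convergence in (\ref{limit}) is uniform. Together with (\ref{Sbound}) and (\ref{quadratic}), this shows that the solution is healthy on the contracting branch up to $t=-\delta$.

\subsubsection*{Step 5. The bounce}

We take $\delta<|t_2|$, so that $m=0$ on $[-\delta,0]$. Here we prescribe $\xi$ and $\nu=1/x$, and we determine $\cF$ from the second relation in (\ref{Kx}):
\begin{equation}
\cD=H\xi,\qquad \dot\cF=\nu(\cF-H\xi),\qquad \cN=u^2\big[\dot\xi+H\xi-\cF-\tfrac12ng\xi^2\big].
\label{last}
\end{equation}
All constants in this step are independent of $\delta$ and $\eta$. At $t=-\delta$ the value of $\cF$ lies between two positive multiples of $\delta$. For small $\eta$, the values of $\xi$ and $\dot\xi$ there are close to $1/y<0$ and its derivative, and so they are bounded.

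Since $\dot S$ is odd, there is $\kappa>0$ such that $|\dot S|\le\kappa|t|\,|S(0)|/8$ near $t=0$. We lower $\nu$ smoothly from $1/\eta$ to $\kappa|t|$, so quickly that
\[
\nu\ge\kappa|t|,\qquad \int_{-\delta}^0\nu\,dt\le\kappa\delta^2 .
\]
We continue $\xi$ smoothly so that $\xi=-\delta/t$ for $t\ge-\delta/2$. On $[-\delta,-\delta/2]$ it has to increase by an amount of order one. We can therefore keep $\dot\xi$ between two positive multiples of $1/\delta$, except on an arbitrarily short initial interval, where it is raised from its value at $-\delta$.

It follows that $\cD=O(\delta)$ and, by Gronwall's inequality, $\cF=\cF(-\delta)+O(\delta^3)$. Hence $0<\cF<\cG$ for small $\delta$. The square bracket in (\ref{last}) is positive on the initial interval, since it is positive at $-\delta$ and the terms other than $\dot\xi$ change arbitrarily little. From there up to $-\delta/2$ it is dominated by $\dot\xi$. On the remaining part it equals $(\delta/t^2)[1+O(\delta)]$. Thus $\cN$ is positive and $O(\delta)$ on the closed interval $[-\delta,0]$, with
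\[
\cN(0)=\cG^2\dot H(0)^2\,\delta\,\big(1-\tfrac12ng\delta\big)>0 .
\]
Finally, (\ref{half}) at $t=0$, where $h=1$, gives $n(0)/(1-w)\le|S(0)|/2$. Using (\ref{Kx}) and (\ref{M}) we conclude that
\begin{equation}
\cM\ge\Big(1-\frac18-\frac12\Big)|S(0)|-O(\delta)>0 .
\end{equation}

It remains to check smoothness at the bounce. Near $t=0$ we have $v=v(0)e^{-\kappa t^2/2}$, while $S$, $\cG$, $\cD$ and $\cF$ extend to smooth even functions of $t$. A smooth even function is a smooth function of $t^2$ \cite{Whitney}, and hence of $v$. The galileon functions (\ref{Grec}) are therefore smooth up to $v(0)$, and we extend them smoothly beyond it. Reflection in $t$, followed in the cyclic case by periodic repetition, gives the whole solution. Since $v>0$ at all times, (\ref{fr1}) defines a smooth single-valued $V(\phi)$. This completes the proof of result II.

\medskip
Let us comment on the assumptions about the fluid. The condition $\rho_b>0$ cannot be dropped, since $H(t_c)<0<H(-t_c)$ would then contradict result I. Neither can $w=1$ be included, since (\ref{speeds}) then has a superluminal root whenever $F_4\neq0$, as was found in \cite{MRV19,MRV20}.

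\section{Conclusions}
\label{conclusions}

We have studied bouncing and cyclic cosmology in weakly broken galileon theories that include the quartic beyond-Horndeski operator. Without matter, ghost freedom prevents the generalized Hubble parameter from ever exceeding a value that it had in a canonical state. The fully stable single-field bounces with conventional asymptotics that are known in the literature therefore have no counterpart in which the derivative couplings are shift symmetric and $X\to0$ on both sides.

An arbitrarily small amount of radiation, or of another fluid with $0<w<1$, changes the answer. Every scale factor obeying (a)--(d) then has a healthy realization, with general relativity and a canonical scalar away from the bounce. Furthermore, the polynomial model (\ref{model}) has healthy solutions without matter. Together, the two constructions cover all the bouncing and cyclic scale factors (\ref{histories}) of \cite{BS}. All these spacetimes are causally geodesically complete, since $a$ is bounded below by a positive constant for all $t$.

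Our stability statements concern the linear ghost, gradient and propagation-speed conditions along the solutions. We have not studied anisotropies, resonances over many cycles, or the primordial spectra, so the large tensor-to-scalar ratio found in \cite{BS} is not addressed. Moreover, the functions of result II have the WBG form, but our proof builds large hierarchies into them, and we have not shown that the loop power counting of \cite{WBG,STT} controls these models. The polynomial model has moderate coefficients and $X\simeq1$, although the sound speed of its single bounces vanishes asymptotically. The strong-coupling scales of both families remain to be determined.

\end{document}
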